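\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Distinct actions and non contractible orbits]{Distinct actions force non contractible periodic orbits on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Calvez and Sambarino proved that on a closed surface of genus $g\geq 1$, for $1\leq r\leq\infty$, the maps of a $C^r$-open and dense set of Hamiltonian diffeomorphisms have infinitely many periodic orbits with non zero rotation vector. We give a short proof, in which this set is explicit: it is enough that the contractible fixed points be non degenerate and have distinct actions. The argument is an area estimate in a polygon bounded by leaves of a transverse foliation. It uses neither homoclinic intersections nor prime ends.
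\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main theorem}

Let $S$ be a closed surface of genus $g\geq 1$, oriented by a smooth area form $\omega$ of total area $1$. We write $\mu$ for the area measure, on $S$ and on its covering spaces, and $\tilde S$ for the universal cover.

An {\it identity isotopy} of a map $f$ is a path of homeomorphisms $I=(f_t)_{t\in[0,1]}$ from the identity to $f$. It determines a lift of $f$ to $\tilde S$, and gives each point $z$ a {\it trajectory} $I(z):t\mapsto f_t(z)$. The {\it rotation vector} $\rot_I(\nu)\in H_1(S,\R)$ of an invariant probability measure $\nu$ is defined by
$$\langle[\alpha],\rot_I(\nu)\rangle=\int_S\Big(\int_{I(z)}\alpha\Big)\,d\nu(z)\quad\text{for every closed $1$-form $\alpha$.}$$
We let $\rot_f(\nu)$ be this vector if $g\geq 2$, and its class modulo $H_1(S,\Z)$ if $g=1$; it is independent of $I$. A periodic orbit is identified with the invariant probability measure that it carries.

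Let $\Ham^r_\omega(S)$ be the space, with the $C^r$-topology, of area preserving $C^r$-diffeomorphisms $f$ that have an identity isotopy $I$ with $\rot_I(\mu)=0$. We call such an isotopy {\it Hamiltonian}. All Hamiltonian isotopies of $f$ determine the same lift $\tilde f$, which depends continuously on $f$. The projections of the fixed points of $\tilde f$ are the {\it contractible fixed points} of $f$.

Our goal is a simpler proof of the following theorem of Le Calvez and Sambarino \cite[Theorem 1.1]{LS2}, which answered a question of Ginzburg and G\"urel.

\begin{theorem}\label{t.main}
Let $1\leq r\leq\infty$. Every map $f$ in some open and dense subset $\cO_r$ of $\Ham^r_\omega(S)$ has infinitely many periodic orbits $O$ with $\rot_f(O)\neq0$.
\end{theorem}

\subsection{A more precise statement}

A fixed point $x$ is {\it non degenerate} if $1$ is not an eigenvalue of $Df(x)$. Each contractible fixed point has an {\it action} $A(x)$, whose definition is recalled in Section \ref{ss.action}. We take for $\cO_r$ the set of $f\in\Ham^r_\omega(S)$ whose contractible fixed points are non degenerate and have pairwise distinct actions.

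\begin{proposition}\label{p.generic}
The set $\cO_r$ is open and dense in $\Ham^r_\omega(S)$.
\end{proposition}

\begin{proposition}\label{p.key}
Let $f\in\cO_r$ and let $I$ be a Hamiltonian isotopy of $f$. There exist $a\in(0,1)$ and disjoint oriented simple loops $\Gamma_1,\dots,\Gamma_g$, whose union does not separate $S$, with the following property. For every $i$ and every irreducible fraction $p/q\in(0,a)$, the map $f$ has an orbit $O$ of period $q$ with $\rot_I(O)=(p/q)[\Gamma_i]$.
\end{proposition}

The class of a non separating simple loop is primitive, so $(p/q)[\Gamma_i]$ does not belong to $H_1(S,\Z)$. Theorem \ref{t.main} therefore follows from these two propositions, for every $g\geq1$.

\begin{remark*}
The condition on the actions cannot be dropped. On $\R^2/\Z^2$, a small time map of the Hamiltonian $\cos2\pi x+\cos2\pi y$ has four fixed points, all non degenerate, and all its periodic orbits are contractible. Its two saddles have the same action.
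\end{remark*}

The proof imitates the case of the flow of a Morse function with distinct critical values, where the orbits are found on non separating level curves. We interpolate the actions by such a function and take a non separating level curve $\Gamma$. It is not invariant. However, it runs through a corridor which has high actions on one side and low actions on the other. The flux across any section of the corridor is then at least some $\delta>0$, and this forces orbits to travel along $\Gamma$ at a positive speed.

\subsection{Earlier work and organization of the article}

For the torus, Theorem \ref{t.main} is due to Le Calvez and Tal \cite{LT}, who used transverse foliations. The proof of the general case in \cite{LS2} rests on the generic existence of homoclinic intersections \cite{LS1}, on the prime end theory of generic maps \cite{Ma,KLN}, on the genericity theorems of Robinson and Zehnder, and on the Arnold conjecture. We need none of these. Besides standard surface topology, we quote only Le Calvez's transverse foliation with its basic properties, which is already an ingredient of \cite{LS1}, and the Poincar\'e--Birkhoff theorem. On the other hand, we do not recover the additional results of \cite{LS2} on homoclinic classes; indeed $\cO_r$ contains time one maps of flows.

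Several ideas are borrowed. The monotonicity of the action along leaves appears in Wang \cite{W}. Joly \cite{J} and Connery-Grigg \cite{C} develop the analogy between transverse foliations and gradients of the action. Our main step, Lemma \ref{l.crossing}, combines the planar argument behind the forcing lemma \cite[Proposition 20]{LT} with Kac's counting of transit times (see \cite{K,Me}), in the manner of a max-flow min-cut argument. The final use of an annular cover is classical, and is found for instance in \cite[Section 4]{LS2}.

Section \ref{s.prelim} states the quoted results and computes the flux through a leaf. The two propositions are proved in Section \ref{s.proof}.

\section{Preliminaries}\label{s.prelim}

\subsection{Flux and action}\label{ss.action}

The facts of this subsection are classical. Let $I$ be a Hamiltonian isotopy of $f\in\Ham^1_\omega(S)$. The intersection number $\gamma\wedge\gamma'$ counts $+1$ each time $\gamma'$ crosses $\gamma$ from right to left. For a piecewise smooth loop $\gamma$, Poincar\'e duality gives
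\begin{equation}\label{e.loop}
\int_S\gamma\wedge I(z)\,d\mu(z)=[\gamma]\wedge\rot_I(\mu)=0.
\end{equation}

Let $\lambda$ be a primitive of the area form of $\tilde S$. As $\tilde f$ preserves area, $\lambda-\tilde f^*\lambda=dA$ for a $C^1$ function $A$ on $\tilde S$, unique up to a constant. Suppose that $I$ fixes two points $x$ and $y$ at all times. Let $\gamma$ be a smooth path from $x$ to $y$, with a lift $\tilde\gamma$ from $\tilde x$ to $\tilde y$. The intersection number of $\tilde\gamma$ with the lifted trajectory of a point $\tilde z$ is the winding number about $\tilde z$ of the cycle $\tilde f^{-1}(\tilde\gamma)-\tilde\gamma$. By Stokes' formula,
\begin{equation}\label{e.path}
\int_S\gamma\wedge I(z)\,d\mu(z)=\int_{\tilde f^{-1}(\tilde\gamma)}\lambda-\int_{\tilde\gamma}\lambda=A(\tilde y)-A(\tilde x),
\end{equation}
the first integral being absolutely convergent. Any contractible fixed point $x$ is fixed by some Hamiltonian isotopy. Taking $y=x$ and comparing with \eqref{e.loop}, we see that $A$ has the same value at all lifts of $x$. This value is the {\it action} $A(x)$.

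\subsection{Transverse foliations}\label{ss.foliation}

\begin{theorem}[Le Calvez]\label{t.foliation}
Suppose that $f\in\Ham^1_\omega(S)$ has finitely many contractible fixed points. There exist a non empty set $X$ of such points, a Hamiltonian isotopy $I$ of $f$ that fixes $X$ pointwise, and an oriented topological foliation $\cF$ of $N=S\setminus X$ such that:
\begin{enumerate}
\item[(i)] each trajectory $I(z)$, $z\in N$, is homotopic in $N$, with fixed endpoints, to a path that crosses the leaves from right to left;
\item[(ii)] each leaf goes from a point of $X$ to a different point of $X$;
\item[(iii)] at each $x\in X$, the Poincar\'e--Hopf index $i(\cF,x)$ is equal either to $1$ or to the Lefschetz index $i(f,x)$.
\end{enumerate}
\end{theorem}

For (i) and (ii), see \cite[Section 10, in particular Proposition 10.4]{L1}. Item (iii) holds for all transverse foliations; it is proved in \cite{L2} and recalled in \cite[Section 2.5]{Y}.

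Give $N$ a complete hyperbolic metric of finite area, with universal cover $\pi:\D\to N$, and lift $\cF$ to $\D$. (The measure $\mu$ on $\D$ is still the one that comes from $\omega$.) Let $F$ be the lift of $f|_N$ determined by $I$. It preserves $\mu$ and commutes with the covering automorphisms. As is well known, it extends continuously by the identity to $\partial\D$.

By (ii), a leaf $\phi\subset\D$ goes from a parabolic point $\phi^-\in\partial\D$ to a different one $\phi^+$. Each parabolic point lies over a point of $X$ and inherits its action. Let $L(\phi)$ and $R(\phi)$ be the closed half-planes of $\D$ on the left and on the right of $\phi$. By (i),
$$F(L(\phi))\subset\operatorname{int}L(\phi),\qquad F^{-1}(R(\phi))\subset\operatorname{int}R(\phi).$$
Leaves need not be rectifiable, but formula \eqref{e.path} remains true for them.

\begin{lemma}\label{l.flux}
The sets $L(\phi)\setminus F(L(\phi))$ and $R(\phi)\setminus F^{-1}(R(\phi))$ both have measure $A(\phi^+)-A(\phi^-)$. In particular this number, the {\rm flux} of $\phi$, is positive.
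\end{lemma}

\begin{proof}
Since $F$ preserves $\mu$, both sets have the same measure as $B=F^{-1}(L(\phi))\setminus L(\phi)$, which has non empty interior. In intersection numbers, let us regard a point of $\pi(\phi)$ as lying just on its left. Then $w(z)=\pi(\phi)\wedge I(z)$ is the number of lifts of $z$ in $B$, so $w\geq0$ and $\int_Sw\,d\mu=\mu(B)$.

Let $\gamma$ be a smooth path homotopic in $S$ to $\pi(\phi)$, with the same endpoints. Let $u(z)$ be the intersection number of the null homologous cycle $\pi(\phi)-\gamma$ with a path from a base point to $z$. Almost everywhere,
$$v(z):=w(z)-\gamma\wedge I(z)=u(f(z))-u(z).$$
If $u_n$ is the truncation of $u$ to $[-n,n]$, then $u_n\circ f-u_n$ has integral zero, and its positive and negative parts increase to those of $v$. So the positive and negative parts of $v$ have the same integral, which is finite because $w\geq 0$. Hence $\int_Sv\,d\mu=0$, and \eqref{e.path} gives the result.
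\end{proof}

\subsection{The Poincar\'e--Birkhoff theorem}

We use the following version; see \cite{L1} and the statement in \cite[Section 2.2]{GLP}.

\begin{theorem}\label{t.PB}
Let $\hat f$ be a homeomorphism of $\R/\Z\times[0,1]$ isotopic to the identity, such that every essential simple loop of the interior meets its image. Suppose that, for a lift $F$ of $\hat f$, two positively recurrent points have rotation numbers $\rho_0<\rho_1$. Then, for every irreducible $p/q\in(\rho_0,\rho_1)$, there is a point $z$ with $F^q(z)=z+(p,0)$.
\end{theorem}

\section{Proof of Propositions \ref{p.generic} and \ref{p.key}}\label{s.proof}

Fix $f\in\cO_r$ and keep the notation of Section \ref{ss.foliation}. A {\it polygon} is a domain $Q\subset\D$ bounded by finitely many leaves, its {\it sides}, and by their endpoints, its {\it vertices}. Each side $e$ cuts off a closed half-plane $H_e$, and $\D$ is the disjoint union of $Q$ and of the $H_e$. There are two kinds of sides:
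\begin{itemize}
\item {\it entrances}, for which $H_e=R(e)$, so that $F^{-1}(H_e)\subset H_e$;
\item {\it exits}, for which $H_e=L(e)$, so that $F(H_e)\subset H_e$.
\end{itemize}

The first lemma bounds the time needed to cross a polygon.

\begin{lemma}\label{l.crossing}
Let $Q$ be a polygon of finite measure, $M$ the total flux of its entrances, $e_0$ an entrance and $e_1$ an exit. The rest of the boundary of $Q$ forms two chains. Suppose that $A(v')-A(v)\geq\delta>0$ for all vertices $v'$ of the chain containing $e_0^+$ and all vertices $v$ of the chain containing $e_0^-$. Then $F^j(H_{e_0})$ meets $H_{e_1}$ for some $j$ with $0\leq j\leq(\mu(Q)+M)/\delta$.
\end{lemma}

\begin{proof}
Let $n$ be such that $F^j(H_{e_0})\cap H_{e_1}=\emptyset$ for $0\leq j<n$. We must show that $n\delta\leq\mu(Q)+M$.

\smallskip
{\it Step 1: a time for each side.} Order the sides other than $e_1$ counterclockwise, starting after $e_1$. For $0\leq j<n$, let $E_j$ be the smallest interval for this order that contains all sides $e$ such that $H_e$ meets $F^j(H_{e_0})$. These intervals contain $e_0$ and increase with $j$. Let $t(e)$ be the first $j$ such that $e\in E_j$, with $t(e)=n$ if there is none.

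If the side $e$ runs counterclockwise from $v$ to $v'$, put $m(e)=A(v')-A(v)$. This is the flux of $e$ for an entrance, and its opposite for an exit. The sum of $m$ over all sides is zero. Its sum over $E_j$ telescopes, and is at least $\delta$ by hypothesis. Therefore
\begin{equation}\label{e.cut}
-\sum_et(e)m(e)=\sum_e(n-t(e))\,m(e)=\sum_{j=0}^{n-1}\sum_{e\in E_j}m(e)\geq n\delta.
\end{equation}

\smallskip
{\it Step 2: if $e$ is an entrance, $e'$ is an exit, $\tau\geq0$ and $F^\tau(H_e)$ meets $H_{e'}$, then}
\begin{equation}\label{e.time}
t(e')-t(e)\leq\tau.
\end{equation}
Put $j=t(e)$. We may assume that $j+\tau<n$ and $e'\notin E_j$, as \eqref{e.time} is obvious otherwise. It is enough to show that $F^{j+\tau}(H_{e_0})$ meets $H_{e'}$. This is clear if $e=e_0$.

If $e\neq e_0$, then $F^j(H_{e_0})$ misses $H_e$, because $F^{-j}(H_e)\subset H_e$. Since $e\in E_j$, the side $e$ lies strictly between $e_0$ and a side $e''\in E_j$ such that $H_{e''}$ meets $F^j(H_{e_0})$. By the same remark, $e''$ is an exit. Since $e'\notin E_j$, the pair $\{e_0,e''\}$ separates $e$ from $e'$ on the boundary of $Q$. The sets
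$$F^j(H_{e_0})\cup H_{e''}\qquad\text{and}\qquad H_e\cup F^{-\tau}(H_{e'})$$
are path connected, and contain $H_{e_0}\cup H_{e''}$ and $H_e\cup H_{e'}$ respectively. They join linked pairs of points of $\partial\D$, so they intersect. But $H_e$ misses the first set, and $H_{e''}$ misses $F^{-\tau}(H_{e'})$ because $F^\tau(H_{e''})\subset H_{e''}$. Hence $F^j(H_{e_0})$ meets $F^{-\tau}(H_{e'})$, as required.

\smallskip
{\it Step 3: counting area.} Put $Y_e=H_e\setminus F^{-1}(H_e)$ for an entrance and $Y_e=H_e\setminus F(H_e)$ for an exit. By Lemma \ref{l.flux}, $\mu(Y_e)=|m(e)|$. Let $Y$ and $Y'$ be the unions of these sets over the entrances and over the exits respectively. Both have measure $M$, and an orbit meets each of them at most once.

After leaving $Y$, the orbit of a point $z\in Y$ stays in $Q$ until the time $\tau(z)\in\{1,2,\dots,\infty\}$ at which it reaches $Y'$. The sets $F^i(\{z\in Y\mid\tau(z)>i\})$, $i\geq0$, are pairwise disjoint and contained in $Y\cup Q$, so
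$$\int_Y\tau\,d\mu\leq M+\mu(Q).$$
Thus $z\mapsto F^{\tau(z)}(z)$ is defined almost everywhere on $Y$. It is injective and preserves $\mu$, so its image has full measure in $Y'$. Apply \eqref{e.time} to the sides such that $z\in Y_e$ and $F^{\tau(z)}(z)\in Y_{e'}$, and integrate over $Y$. We obtain
$$\int_Y\tau\,d\mu\geq\sum_{e'\text{ exit}}t(e')\mu(Y_{e'})-\sum_{e\text{ entrance}}t(e)\mu(Y_e)=-\sum_et(e)m(e),$$
and \eqref{e.cut} concludes the proof.
\end{proof}

The next lemma provides the polygons. It is the place where non degeneracy is used.

\begin{lemma}\label{l.cells}
There is a finite cell decomposition of $S$, whose vertex set is $X$ and whose edges are leaves, such that:
\begin{enumerate}
\item[(a)] each lift $P\subset\D$ of a face is a polygon bounded by two chains of edges, both oriented from a vertex $P^-$ to a vertex $P^+$;
\item[(b)] around each $x\in X$, the number $s(x)$ of switches between incoming and outgoing edges is $0$, $2$ or $4$.
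\end{enumerate}
\end{lemma}

\begin{proof}
Two leaves of $\D$ with the same endpoints bound an open disk, which we call a {\it bigon}. Every leaf inside it has these same endpoints. We take as edges the leaves that lie in no bigon. Among three leaves with the same endpoints, one lies between the other two, so at most two edges have given endpoints. Moreover the leaves of $N$ are disjoint simple arcs joining distinct punctures, so they fall into finitely many homotopy classes. Hence the edges project to finitely many leaves of $N$.

Let $P$ be a component of the complement of the edges in $\D$. It is a union of bigons, so by connectedness all its leaves have the same endpoints $P^-$ and $P^+$. Each compact subset of $P$ then lies in a single bigon, and $P$ is a disk. A covering automorphism that preserves $P$ fixes two parabolic points, so it is trivial. All faces in $S$ are therefore disks, and we have a cell decomposition. Thus $P$ is a polygon, and its vertices $P^\pm$ divide its boundary into two chains.

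Let $e$ be a side in the chain that is on the left of the leaves of $P$. In a flow box at a point of $e$, the leaves on the left of $e$ have $e$ on their right, so they are not in $P$. Hence $P$ is on the right of $e$, which means that $e$ points along the chain from $P^-$ to $P^+$. The other chain is symmetric. This proves (a).

The corners of $P$ at $P^\pm$ are parabolic sectors of $\cF$. The other corners, to which no leaf of $P$ converges, are hyperbolic sectors, and by (a) they are exactly the switches. Bendixson's formula gives $i(\cF,x)=1-s(x)/2$. Since $x$ is non degenerate, $i(f,x)=\pm1$. By Theorem \ref{t.foliation}(iii), $i(\cF,x)\geq-1$, which is (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key}]
All Hamiltonian isotopies of $f$ give the same rotation vectors, so we use the one of Theorem \ref{t.foliation}. Let $\delta>0$ be the smallest difference between the actions of two points of $X$. Let $M_0\geq\delta$ be the total flux of the edges of the decomposition of $S$ given by Lemma \ref{l.cells}. We set
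$$a=\frac{\delta}{1+M_0}.$$

\smallskip
{\it The loops.} We extend $A|_X$ to a continuous function $h$ on $S$. By Lemma \ref{l.flux}, we can take $h$ strictly increasing along each edge. By (a), each closed polygon $\overline P$ can then be identified with a round disk in such a way that $h$ is the height on the boundary. On the corresponding face, we define $h$ to be the height. A level of $h$ meets a face in at most one arc, which joins its two chains.

Away from $X$ the levels are curves. The level through $x\in X$ has $s(x)$ branches at $x$, so by (b) this point is an extremum, a regular point or a simple saddle. Thus $h$ is a topological Morse function with distinct critical values. Cut $S$ along one level between any two consecutive values of $A|_X$. The pieces are disks, annuli and pairs of pants. As they are planar, their adjacency graph has first Betti number $g$. We take for $\Gamma_1,\dots,\Gamma_g$ the cutting curves that correspond to the complement of a spanning tree.

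\smallskip
{\it The corridor.} Let $\Gamma\subset h^{-1}(c)$ be one of these loops. By (a), it can be oriented so that it crosses from right to left all the edges that it meets. A lift of $\Gamma$ to $\D$ crosses successive edges $\phi_i$, $i\in\Z$. The automorphism $T$ that translates this lift by one turn satisfies $T(\phi_i)=\phi_{i+\ell}$ for some $\ell\geq1$. Since $\Gamma$ is non zero in $H_1(S,\Z)$, it is neither trivial nor peripheral in $N$. So $T$ is hyperbolic, and it fixes no parabolic point.

For $k\geq1$, the faces and edges crossed strictly between $\phi_0$ and $T^k(\phi_0)$ form a polygon $Q_k$. It has $\phi_0$ as an entrance and $T^k(\phi_0)$ as an exit. Its other sides avoid the level $c$. Hence the vertices of the chain containing $\phi_0^+$ have action greater than $c$, and those of the other chain have action less than $c$. The loop $\Gamma$ crosses each face and each edge of $S$ at most once, so $\mu(Q_k)\leq k$, and the entrances of $Q_k$ have total flux at most $kM_0$.

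By Lemma \ref{l.crossing}, there is $j_k\leq k/a$ such that $F^{j_k}(R(\phi_0))$ meets $L(T^k(\phi_0))$. These two half-planes reach $\partial\D$ along disjoint arcs, because $F$ is the identity there. So their boundaries meet:
\begin{equation}\label{e.speed}
F^{j_k}(\phi_0)\cap T^k(\phi_0)\neq\emptyset,\qquad 0\leq j_k\leq k/a.
\end{equation}

\smallskip
{\it The periodic orbits.} Remove from $\overline\D$ the two fixed points of $T$, and identify what remains with $\R\times[0,1]$ so that $T$ is the translation by $(1,0)$. Then $F$ lifts a homeomorphism $\hat f$ of $\R/\Z\times[0,1]$, whose boundary points are fixed with rotation number $0$.

The leaf $\phi_0$ is bounded in this strip, because its endpoints are not fixed by $T$. By \eqref{e.speed}, some orbit segment of length $j_k\leq k/a$ has horizontal displacement $k+O(1)$. In particular $j_k\to\infty$. Any limit of the empirical measures of these segments is invariant by $\hat f$ and has mean displacement at least $a$. By the ergodic theorem and Poincar\'e recurrence, some positively recurrent point has rotation number at least $a$.

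Suppose that an essential simple loop $C$ of the open annulus $\D/T$ is disjoint from its image. We may take $C$ smooth. Then $C$ and $\hat f^{-1}(C)$ bound an annulus of positive area. This area is $\pm\int_S\gamma\wedge I(z)\,d\mu(z)$, where $\gamma$ is the projection of $C$ to $S$, in contradiction with \eqref{e.loop}.

So Theorem \ref{t.PB} applies: for every irreducible $p/q\in(0,a)$, there is a point $z$ with $F^q(z)=T^p(z)$. It belongs to $\D$ because $p\neq0$. The point $\pi(z)$ is fixed by $f^q$, and its orbit has rotation vector $(p/q)[\Gamma]$. Since $[\Gamma]$ is primitive, its period is exactly $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.generic}]
A map $f\in\cO_r$ has finitely many contractible fixed points. After a $C^1$-small perturbation they persist and remain non degenerate, no new ones appear, and the differences of their actions change little. So $\cO_r$ is open.

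To prove density, let $f\in\Ham^r_\omega(S)$. Choose smooth functions $K_1,\dots,K_d$ whose differentials span every cotangent plane. For $\sigma\in\R^d$, let $\psi_\sigma$ be the time one map of the Hamiltonian $\sum_i\sigma_iK_i$. For small $\sigma$, the map $(\sigma,z)\mapsto(z,\psi_\sigma(f(z)))$ is a submersion, so the preimage of the diagonal is a $C^1$ manifold of dimension $d$. Sard's theorem applies to its projection to $\R^d$, the dimensions being equal. At a regular value $\sigma$, all fixed points of $\psi_\sigma\circ f$ are non degenerate. We may therefore assume that this holds for $f$.

Now choose a smooth function $K$ that is constant near each contractible fixed point, with pairwise distinct constants, and let $(\varphi_\varepsilon)$ be its Hamiltonian flow. For small $\varepsilon$, the map $\varphi_\varepsilon\circ f$ has the same contractible fixed points as $f$, and coincides with $f$ near them. Up to a common constant, their actions are $A(x)\pm\varepsilon K(x)$, the sign depending only on the convention for the flow. These numbers are pairwise distinct for all small $\varepsilon\neq0$, so $\varphi_\varepsilon\circ f\in\cO_r$.
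\end{proof}

\begin{thebibliography}{KLN}

\bibitem[C]{C} D. Connery-Grigg, {\it Hamiltonian Floer theory on surfaces}, arXiv:2102.11231.

\bibitem[GLP]{GLP} P.-A. Guih\'eneuf, P. Le Calvez and A. Passeggi, {\it Area preserving homeomorphisms of surfaces with rational rotational direction}, Ann. H. Lebesgue {\bf 8} (2025), 329--372; arXiv:2305.05755.

\bibitem[J]{J} B. Joly, {\it Barcodes for Hamiltonian homeomorphisms of surfaces}, arXiv:2112.03733.

\bibitem[K]{K} M. Kac, {\it On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. {\bf 53} (1947), 1002--1010.

\bibitem[KLN]{KLN} A. Koropecki, P. Le Calvez and M. Nassiri, {\it Prime ends rotation numbers and periodic points}, Duke Math. J. {\bf 164} (2015), 403--472.

\bibitem[L1]{L1} P. Le Calvez, {\it Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 102} (2005), 1--98.

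\bibitem[L2]{L2} P. Le Calvez, {\it Pourquoi les points p\'eriodiques des hom\'eomorphismes du plan tournent-ils autour de certains points fixes?}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008), 141--176.

\bibitem[LS1]{LS1} P. Le Calvez and M. Sambarino, {\it Homoclinic orbits for area preserving diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems {\bf 42} (2022), 1122--1165.

\bibitem[LS2]{LS2} P. Le Calvez and M. Sambarino, {\it Non contractible periodic orbits for generic Hamiltonian diffeomorphisms of surfaces}, arXiv:2306.03499.

\bibitem[LT]{LT} P. Le Calvez and F. A. Tal, {\it Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. {\bf 212} (2018), 619--729.

\bibitem[Ma]{Ma} J. Mather, {\it Invariant subsets for area preserving homeomorphisms of surfaces}, in Mathematical Analysis and Applications, Part B, Academic Press, 1981, 531--562.

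\bibitem[Me]{Me} J. D. Meiss, {\it Average exit time for volume-preserving maps}, Chaos {\bf 7} (1997), 139--147.

\bibitem[W]{W} J. Wang, {\it A generalization of classical action of Hamiltonian diffeomorphisms to Hamiltonian homeomorphisms on fixed points}, arXiv:1106.1104.

\bibitem[Y]{Y} J. Yan, {\it Existence of periodic points near an isolated fixed point with Lefschetz index $1$ and zero rotation for area preserving surface homeomorphisms}, arXiv:1409.3752.

\end{thebibliography}

\end{document}
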